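\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sequential Testing of Monotone DNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of evaluating a monotone DNF formula on $n$ independent random bits at minimum expected testing cost. For formulas of polynomial size, the best known approximation ratio is the trivial factor $n$, while the best known hardness is logarithmic. We close this gap up to a factor $n^{\epsilon}$: under the hypergraph dense-versus-random conjecture, there is no $n^{1-\epsilon}$-approximation. Under the randomized exponential time hypothesis, we rule out a ratio of $n^{1/\mathrm{poly}(\log\log n)}$ already for terms of size three. The same bound holds for testing $s$-$t$ connectivity with unit costs and edge probabilities $1/2$. Size three is the threshold: for terms of size two we give a $6$-approximation, the first constant ratio for arbitrary probabilities. It comes from an adaptive version of the truncated greedy method of Harris, Nagarajan and Tan. Finally, every monotone DNF formula can be evaluated within a poly-logarithmic factor of the optimal cost if an inverse-polynomial probability of error is allowed.
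\end{abstract}

\section{Introduction}

Suppose that an operator must find out whether a plant with $n$ components is down. Components break independently, and inspecting one takes a known amount of money. The plant has redundancy, so it is down only when every component in one of several listed groups is broken. The operator inspects components one at a time, until some group is seen to be entirely broken or every group is seen to contain a working component. The aim is to spend as little as possible in expectation. Any monotone system can be described in this way, and the description is a \emph{monotone DNF formula} with one term per group. Here are two examples.
\begin{itemize}
\item \emph{Mirrored storage.} Each file is kept on two disks, and data is lost when both disks of some file are broken. The terms are the edges of a graph.
\item \emph{Uncertain networks.} Each link of a network is present with some probability, and we ask whether $s$ can reach $t$~\cite{Fu17,Guo23}. The terms are the $s$-$t$ paths.
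\end{itemize}

When the terms are disjoint, an optimal policy can be computed efficiently~\cite{BU00}. Overlapping terms are much less understood. Testing in order of cost is an $n$-approximation~\cite{KKM05}. Allen, Hellerstein, Kletenik and \"Unl\"uyurt~\cite{AHKU17} proved logarithmic hardness. They also gave a $4/p^k$-approximation when terms have size at most $k$ and all probabilities lie in $[p,1-p]$. To our knowledge, two basic questions have stayed open since then. Is there a poly-logarithmic approximation for general formulas? For fixed $k$, is there a constant ratio that does not depend on the probabilities?

We answer both, assuming the randomized exponential time hypothesis. The first answer is no. The second is yes for $k=2$ and no for every $k\ge3$. Our starting point is the work of Harris, Nagarajan and Tan~\cite{HNT25} on series systems (terms of size one) with subadditive costs. Their method separates two tasks: a greedy rule based on the ratio of cost to probability searches for a failure, and a truncation of that rule pays for the outcome with no failure. We show that this separation extends to adaptive policies for DNF formulas, and that the search task becomes hard at size three.

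\subsection{Problem Definition}

An instance has independent bits $X_1,\dots,X_n$ with rational probabilities $p_i=\Pr[X_i=1]\in(0,1)$ and rational costs $c_i>0$. We write $q_i=1-p_i$. It also has a list $\mathcal T$ of $m\ge1$ non-empty subsets of $[n]$, called \emph{terms}, which defines
\[
f(x)=\bigvee_{T\in\mathcal T}\ \bigwedge_{i\in T}x_i .
\]
The \emph{width} is the largest size of a term. The \emph{frequency} is the largest number of terms that share a variable.

Testing $i$ reveals $X_i$ at cost $c_i$. A \emph{state} $\psi$ records the outcomes seen so far. It is \emph{finished} if it determines $f(X)$, that is, if all variables of some term were seen to be $1$, or every term has a variable seen to be $0$. A \emph{policy} chooses tests adaptively until the state is finished. We fix an optimal deterministic policy, denote its random cost by $C^*$, and let $\opt=\E[C^*]$. A \emph{$\beta$-approximation} is a policy that runs in polynomial time and has expected cost at most $\beta\cdot\opt$. Our hardness results also apply to randomized policies.

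\subsubsection{Oracles for the two outcomes}

A \emph{trial} at an unfinished state $\psi$ is a deterministic adaptive procedure that tests new variables and may stop at any time. It \emph{succeeds} if, when it stops, all variables of some term have been seen to be $1$. Its \emph{ratio} is its expected cost divided by its success probability, and is infinite if it never succeeds. Let $R^*(\psi)$ be the least ratio of a trial. This is finite, since testing everything succeeds with positive probability.

\begin{definition}[$\rho$-approximate ratio oracle]
Given an unfinished state $\psi$, this oracle returns a trial and a number $R\le\rho R^*(\psi)$ such that the trial has ratio at most $R$. Both the oracle and the trial run in polynomial time.
\end{definition}

If $f(x)=0$, a \emph{cover} for $x$ is a set of variables that are $0$ in $x$ and meet every term.

\begin{definition}[$\gamma$-approximate cover oracle]
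This is a deterministic polynomial-time policy that, on every $x$ with $f(x)=0$, pays at most $\gamma$ times the cost of a cheapest cover for $x$.
\end{definition}

\subsection{Results and Techniques}

Our first result carries the guarantee of \cite{HNT25} over to adaptive testing of DNF formulas, with no loss in the constant.

\begin{theorem}\label{thm:main}
Given a $\rho$-approximate ratio oracle and a $\gamma$-approximate cover oracle, there is a $(4\rho+\gamma)$-approximation for evaluating a monotone DNF formula.
\end{theorem}

In \cite{HNT25} only one outcome has $f=0$, and the greedy solution is a sequence, so every truncation point can be tried. Here the greedy solution is a decision tree of exponential size. We truncate it by a local rule, which hands control to the cover oracle whenever the current ratio is large compared with what that oracle has spent. We obtain the following algorithms.
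\begin{itemize}
\item Width two: the ratio problem can be solved exactly, which gives a $6$-approximation.
\item Width $k$ and frequency $d$: there is a $(4d+k)$-approximation.
\item Arbitrary formulas, with error probability $\delta$: a different truncated greedy rule has expected cost $O(\log(mn/\delta)\log^3(1/\delta))\cdot\opt$.
\end{itemize}

Our main results show that the general problem, without error, is hard to approximate.
\begin{itemize}
\item Under the randomized exponential time hypothesis, there is no $n^{1/\mathrm{poly}(\log\log n)}$-approximation for width three with unit costs (Theorem~\ref{thm:eth}). The same holds for DNF formulas, and for $s$-$t$ connectivity, with unit costs and all probabilities equal to $1/2$.
\item Under the hypergraph dense-versus-random conjecture~\cite{CDM17}, which is an average-case assumption, the ratios $n$ and $4/p^k$ cannot be improved to $n^{1-\epsilon}$ or $p^{-(1-\epsilon)k}$ (Theorem~\ref{thm:dvr}).
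\end{itemize}

The first reduction builds on the one in \cite{HNT25} from densest subgraph. There, a submodular cost makes the tester pay for both endpoints of an edge before testing it. We enforce this order with additive costs, by hiding information. Each vertex has many copies, of which only a few random ones are useful. A test between two copies is worth little until both are known to be useful.

\subsection{Related Work}

Our problem is a case of stochastic Boolean function evaluation; see \cite{Unl25} for a survey. A logarithmic ratio is known when a function is given by both a short DNF and a short CNF~\cite{KKM05,DHK16}, but a short DNF may require an exponentially long CNF. Handling the two values of $f$ by separate procedures goes back to \cite{KKM05,AHKU17}. Adaptivity gaps for DNF formulas are studied in \cite{HKLW22}. Recent papers treat basis testing in partition matroids~\cite{HPS26} and certification under correlations~\cite{GMS26}. Exact optimization is known to be hard for monotone formulas~\cite{ZLR26} and for $s$-$t$ connectivity testing~\cite{Fu17,Guo23}. A related edge-probing problem is studied in \cite{TH26}.

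The factor $4$ in Theorem~\ref{thm:main} originates in the analysis of min-sum set cover~\cite{FLT04}. Planted dense subgraphs were used to show hardness of that problem under precedence constraints~\cite{MMW17}. Our first reduction exploits the fact that a few positive tests create quadratically many promising ones, an effect familiar from the subgraph query problem~\cite{CFGH19}.

The greedy rule that we use when errors are allowed is due to Blanc, Lange and Tan~\cite{BLT21}. Their guarantee is for the uniform distribution and is polynomial in $1/\delta$. Ours, for monotone DNF formulas, holds for every product distribution and is poly-logarithmic in $1/\delta$.

\subsection{Preliminaries on Decision Trees}

Conditioned on the history of any adaptive procedure, the untested variables remain independent with their original probabilities. We use this fact throughout.

Variable $i$ is \emph{pivotal} for a Boolean function $g$ at $x$ if flipping $x_i$ changes $g(x)$. Define its \emph{influence} as $I_i(g)=p_iq_i\Pr[i\text{ is pivotal}]$, and let $I(g)=\sum_iI_i(g)$. Since $I_i(g)$ is the expected variance of $g$ given all other variables, $I_i(g)\le\mathrm{Var}(g)$.

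\begin{theorem}[\cite{OSSS05}]\label{thm:osss}
Suppose that a decision tree computes $g:\{0,1\}^n\to\{0,1\}$ and, under a product distribution, tests variable $i$ with probability $\pi_i$. Then $\mathrm{Var}(g)\le\sum_i\pi_iI_i(g)$.
\end{theorem}

\section{Algorithm}

The plain greedy policy repeatedly runs a trial of least ratio. As in \cite{HNT25}, geometrically decreasing probabilities defeat it.

\paragraph{Bad instance for greedy.}
Take the terms $\{0,i\}$ for $i=1,\dots,n$. Let $c_0=3$ and $p_0=1/n$, and let $c_i=1$ and $p_i=4^{-i}$ for $i\ge1$. Testing variable $0$ first gives expected cost at most $4$. Now suppose that variables $1,\dots,i-1$ were found to be $0$. Testing $i$, followed by $0$ if $X_i=1$, has ratio $(1+3p_i)/(p_0p_i)\le7/(4p_0p_i)$. Every trial that begins with variable $0$ has ratio at least $9/(4p_0p_i)$. By Lemma~\ref{lem:star} below, the former trial has least ratio. So greedy tests all of $1,\dots,n$ whenever they are all $0$, and its expected cost is at least $2n/3$.

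\paragraph{Our algorithm.}
Let $\alpha=\gamma/(4\rho+\gamma)$. We simulate a single run of the cover oracle, which sees only the outcomes that it requests. The counter $D$ is the total cost of its answered requests, including those for variables that a trial had already tested.

\begin{algorithm}[h]
\caption{Adaptive truncated greedy}\label{alg:main}
\begin{algorithmic}[1]
\State $D\gets0$
\While{the current state $\psi$ is unfinished}
\State get a trial and a number $R$ from the ratio oracle at $\psi$
\State let $i$ be the pending request of the cover oracle
\If{$D+c_i\le\alpha R$}
\State test $i$ if it is untested, give $X_i$ to the cover oracle, and set $D\gets D+c_i$
\Else
\State run the trial
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

The cover oracle has seen only part of $\psi$, so it has a pending request whenever $\psi$ is unfinished. It makes at most $n$ requests, and each trial tests a new variable. Hence there are at most $2n$ iterations.

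Define the \emph{level} of an iteration as $\min\{R,(D+c_i)/\alpha\}$, using the values at its start. Let $\Lambda$ be the largest level in the run. For $b\in\{0,1\}$, put
\[
\Lambda_b=\E[\Lambda\cdot\one\{f(X)=b\}],\qquad \opt_b=\E[C^*\cdot\one\{f(X)=b\}].
\]
Let $\alg$ be the expected cost of Algorithm~\ref{alg:main}.

\begin{lemma}\label{lem:cost}
$\alg\le(1+\alpha)\Lambda_1+\alpha\Lambda_0$.
\end{lemma}
\begin{proof}
When a request is answered, the new value of $D$ is $\alpha$ times the level of that iteration. So the requests cost at most $\alpha\Lambda$ in total. When a trial is run, the level is $R$. Given the history, the expected cost of the trial is at most $R$ times its success probability. We can therefore pay for all trials, in expectation, by charging each successful trial its level. At most one trial succeeds, and only if $f(X)=1$. The expected charge is thus at most $\Lambda_1$.
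\end{proof}

\paragraph{Outcomes with $f=0$.}
These are controlled by the truncation rule.

\begin{lemma}\label{lem:zero}
$\Lambda_0\le(4\rho+\gamma)\opt_0$.
\end{lemma}
\begin{proof}
If $f(X)=0$, the zeros found by the optimal policy form a cover. A complete run of the cover oracle then costs at most $\gamma C^*$. Hence $D+c_i\le\gamma C^*$ in every iteration, and $\Lambda\le\gamma C^*/\alpha$.
\end{proof}

\paragraph{Outcomes with $f=1$.}
Here we compare the greedy choice with a prefix of the optimal policy, as in min-sum set cover.

\begin{lemma}\label{lem:one}
For every $\theta\in(0,1)$, we have $(1-\theta)\Lambda_1\le\frac{\rho}{\theta}\opt_1+\theta\Lambda_0$.
\end{lemma}
\begin{proof}
Fix $\lambda>0$ and let $t=\theta\lambda/\rho$. On the event $\Lambda>\lambda$, let $\psi$ be the state at the start of the first iteration whose level exceeds $\lambda$. In that iteration $R>\lambda$, so $R^*(\psi)>\lambda/\rho$.

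Consider the following trial at $\psi$. Simulate the optimal policy from its beginning, reusing known outcomes, and stop before the simulated cost would exceed $t$. This trial costs at most $t$, and it succeeds whenever $f(X)=1$ and $C^*\le t$. Therefore
\[
\Pr[f(X)=1,\ C^*\le t\mid\psi]\le t/R^*(\psi)\le\theta .
\]
Averaging over $\psi$ gives
\[
\Pr[\Lambda>\lambda,\ f(X)=1]\le\Pr[C^*>\theta\lambda/\rho,\ f(X)=1]+\theta\Pr[\Lambda>\lambda].
\]
Integrating over $\lambda>0$ yields $\Lambda_1\le\frac\rho\theta\opt_1+\theta(\Lambda_0+\Lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta=2\rho/(4\rho+\gamma)$. Then $1+\alpha=2(1-\theta)$ and $2\theta+\alpha=1$. Applying Lemmas~\ref{lem:cost}, \ref{lem:one} and \ref{lem:zero} in turn,
\[
\alg\le2(1-\theta)\Lambda_1+\alpha\Lambda_0\le\frac{2\rho}{\theta}\opt_1+\Lambda_0\le(4\rho+\gamma)(\opt_1+\opt_0).\qedhere
\]
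\end{proof}

\subsection{The Cover Oracle}

We use the vertex cover algorithm of Bar-Yehuda and Even~\cite{BE81}. Similar strategies for priced queries appear in \cite{CL05}.

\begin{lemma}\label{lem:cover}
Formulas of width $k$ have a $k$-approximate cover oracle.
\end{lemma}
\begin{proof}
Give each variable a residual cost, initially $c_i$. While the state is unfinished, choose a term with no observed $0$, and let $U$ be its set of untested variables. Subtract the least residual cost in $U$ from all members of $U$, and test a member whose residual cost is now zero.

Let $\Delta$ be the sum of these least residual costs over all rounds. The tests cost at most $k\Delta$. If $f(x)=0$ and $Z$ is a cover for $x$, then every set $U$ meets $Z$. Residual costs never become negative, so $\Delta\le\sum_{i\in Z}c_i$.
\end{proof}

\section{Applications}

Table~\ref{tab:results} lists our algorithms. The first two rows follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:cover} once we supply a ratio oracle. The last row needs its own ratio and truncation rule.

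\begin{table}[h]
\centering
\caption{Expected cost relative to $\opt$, for arbitrary costs and probabilities.}\label{tab:results}
\begin{tabular}{lccc}
\toprule
Formulas & $\rho$ & $\gamma$ & Ratio\\
\midrule
Width two & $1$ & $2$ & $6$\\
Width $k$, frequency $d$ & $d$ & $k$ & $4d+k$\\
Arbitrary, with error $\delta$ & -- & -- & $O(\log(mn/\delta)\log^3(1/\delta))$\\
\bottomrule
\end{tabular}
\end{table}

The \emph{residual terms} at a state are obtained by discarding each term with an observed $0$ and deleting the tested variables from the other terms.

\subsection{Formulas of Width Two}

\begin{theorem}
Monotone DNF formulas of width two admit a deterministic $6$-approximation.
\end{theorem}

\paragraph{Ratio oracle.}
Fix an unfinished state $\psi$. Let $S$ be the set of variables that form residual terms of size one. Let $G$ be the graph on the other untested variables whose edges are the residual terms disjoint from $S$. A \emph{star trial} has one of two forms.
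\begin{itemize}
\item Test a single variable of $S$.
\item Fix a vertex $u$ of $G$ and a non-empty prefix of its neighbors, sorted by increasing $c_v/p_v$. Test $u$. If $X_u=1$, test the prefix in order until a $1$ appears.
\end{itemize}
There are $O(n^2)$ star trials, and their ratios are easy to compute. The next lemma therefore gives $\rho=1$ and proves the theorem. It uses the accounting of Kleinberg, Waggoner and Weyl~\cite{KWW16}.

\begin{lemma}\label{lem:star}
Some star trial has ratio $R^*(\psi)$.
\end{lemma}
\begin{proof}
Let $R$ be the least ratio of a star trial. Define the \emph{profit} of a trial as $R\cdot\one\{\text{success}\}$ minus its cost. We must show that no trial has positive expected profit.

Put $z_v=R-c_v/p_v$. A test of $v$ that brings success exactly when $X_v=1$ has expected profit $p_vR-c_v=\E[X_vz_v]$. For a vertex $u$ with neighborhood $N(u)$, let
\[
W_u=\E\Big[\max\big(\{0\}\cup\{X_vz_v:v\in N(u)\}\big)\Big].
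\]
The star trial at $u$ whose prefix is $\{v\in N(u):z_v>0\}$ has expected profit $p_uW_u-c_u$, because the first $1$ that it finds attains the maximum. By the choice of $R$,
\begin{equation}\label{eq:star}
p_uW_u-c_u\le0 .
\end{equation}
If that prefix is empty, then $W_u=0$ and \eqref{eq:star} still holds.

Now take any trial. We may assume that it stops as soon as it succeeds. Each test in $S$ has non-positive expected profit. Call a test of a vertex $v$ of $G$ a \emph{leaf} if some neighbor was earlier found to be $1$, and assign it to the first such neighbor. Call every other test in $G$ a \emph{center}. A center never brings success. A leaf brings success exactly when its outcome is $1$, and the trial then ends. So each leaf is assigned to a center.

Condition on a history in which a center $u$ has just returned $1$. Whether a test is assigned to $u$ is decided before its outcome is seen. The leaves assigned to $u$ thus have expected profit $\E[\sum_{v\text{ assigned to }u}X_vz_v]$. At most one of them has $X_v=1$, and all are neighbors of $u$ that are still untested. So this expectation is at most $W_u$. By \eqref{eq:star}, each center together with its leaves has non-positive expected profit.
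\end{proof}

\subsection{Formulas of Bounded Frequency}

\paragraph{Ratio oracle.}
For a residual term $T$, test its variables by increasing $c_i/q_i$ until a $0$ appears. This order minimizes the expected cost of evaluating $T$~\cite{But72}. Let $R_T$ be that cost divided by $\prod_{i\in T}p_i$. The oracle returns the trial with the least $R_T$, together with that value $R$.

Consider any trial and any residual term $T$, and fix the variables outside $T$. Either the trial can never see all of $T$ equal to $1$, or it tests all of $T$ in some order as long as the outcomes are $1$. In both cases it spends, in expectation, at least $R\cdot\Pr[\text{it sees all of $T$ equal to }1]$ on $T$. Averaging and then summing over $T$ counts each test at most $d$ times. Hence $R\le dR^*(\psi)$, and Theorem~\ref{thm:main} gives the ratio $4d+k$.

\subsection{Arbitrary Formulas with a Small Error Probability}

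\begin{theorem}\label{thm:error}
For every $\delta\in(0,1/2]$ there is a randomized procedure that outputs $f(X)$ with probability at least $1-\delta$ and has expected cost $O(\log(mn/\delta)\log^3(1/\delta))\cdot\opt$. It runs in time polynomial in the input size and $1/\delta$. The probability is over $X$ and the procedure's coins.
\end{theorem}

For a state $\psi$, let $f_\psi$ be the restricted function. Write $\phi=\Pr[f_\psi=0]$, $V=\phi(1-\phi)$ and $I_i=I_i(f_\psi)$. The following bound is proved in Appendix~\ref{app:influence}.

\begin{lemma}\label{lem:influence}
If $V\ge\delta/16$, then $I(f_\psi)\le KV$, where $K=1+2\big(1+\ln\frac{16mn}{\delta}\big)\big(1+\ln\frac{16}{\delta}\big)$.
\end{lemma}

\paragraph{The procedure.}
Let $\eta=\delta/(100n)$, $J=\lceil\log_2(16/\delta)\rceil$, $\Gamma=2KJ$ and $Q=J(2\Gamma+1)$. Start a counter at $0$ and repeat the following steps.
\begin{enumerate}
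\item Estimate $\phi$ and each $I_i$ to within $\eta$ by sampling simulated inputs. Call the estimates $\hat\phi$ and $\hat I_i$.
\item If $\min\{\hat\phi,1-\hat\phi\}\le\delta/4$, output the value estimated to be more likely and stop.
\item Among the untested variables with $\hat I_i\ge2\eta$, test one that minimizes $c_i/\hat I_i$. Add $\hat I_i/(\hat\phi(1-\hat\phi))$ to the counter.
\item If there was no such variable, or the counter exceeds $3Q$, output $0$ and stop.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
By Hoeffding's inequality, polynomially many samples make all estimates accurate except with probability $\min\{\delta/4,\ \min_ic_i/\sum_ic_i\}$. We analyze the run as if it halted at the first inaccurate estimate. This changes the error probability by at most $\delta/4$ and the expected cost by at most $\min_ic_i\le\opt$.

Whenever step 3 is reached, $V\ge\delta/16$. Variables with $\hat I_i<2\eta$ have total influence at most $3n\eta\le V/2$. All others satisfy $\hat I_i/2\le I_i\le3\hat I_i/2$. Apply Theorem~\ref{thm:osss} to the optimal policy restricted by $\psi$. It shows that an eligible variable $j$ exists with $c_j/I_j\le2\E[C^*\mid\psi]/V$. The chosen variable $i$ therefore satisfies
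\begin{equation}\label{eq:step}
c_i\le6\,\E[C^*\mid\psi]\cdot a,\qquad\text{where }a=I_i/V\le1 .
\end{equation}
Since $\eta\le V/6$, the counter increases by an amount between $a/3$ and $3a$. Let $A$ be the sum of the values $a$ over the run. Step 4 ensures that $A\le9Q+1$. Each $a$ is determined before its test, so summing \eqref{eq:step} bounds the expected cost by $6\E[C^*A]\le6(9Q+1)\opt$, as required.

Step 2 errs with probability at most $\delta/4+\eta\le\delta/2$. Step 4 stops the run only if $A>Q$, so it remains to show that $\Pr[A>Q]\le\delta/4$.

Testing $i$ removes its influence and preserves every other influence in expectation. Starting from any state $\psi$, the influences of the variables tested from then on, each measured when it is tested, thus have expected sum at most $I(f_\psi)$. Group the steps by the interval $(2^{-j-1},2^{-j}]$ that contains $V$. There are at most $J$ groups. At the first step of group $j$, Lemma~\ref{lem:influence} gives $I(f_\psi)\le K2^{-j}$. Hence this group adds at most $2K$ to $A$ in expectation.

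The same argument applies after any history, so the expected future increase of $A$ is always at most $\Gamma$. By Markov's inequality, that increase exceeds $2\Gamma$ with conditional probability at most $1/2$. Each step adds at most $1$. Using this bound $J$ times gives $\Pr[A>Q]\le2^{-J}\le\delta/4$.
\end{proof}

\section{Hardness Results}

All instances in this section have unit costs. The expected cost of a polynomial-time policy then lies in $[1,n]$, and simulation estimates it to within $1/3$ with high probability. So a $\beta$-approximation gives a randomized test that distinguishes $\opt\le y$ from $\opt\ge2\beta y$, for any $y\ge1$. We also use the following conversion to fair bits.

\begin{lemma}\label{lem:fair}
Take a unit-cost instance for any Boolean function, with $p_i=2^{-\ell_i}$ for integers $\ell_i\ge1$. Replace each variable $i$ by the AND of $\ell_i$ new fair bits of unit cost. The new optimum $\opt'$ satisfies $\opt\le\opt'\le2\,\opt$.
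\end{lemma}
\begin{proof}
To simulate a test of $i$, read its bits until a $0$ appears. This costs less than $2$ in expectation. Conversely, when a policy for the new instance first asks for a bit of $i$, test $X_i$ and sample all its bits conditioned on the outcome. This gives a randomized policy for the old instance that makes no more tests. Randomization does not lower the optimum.
\end{proof}

\subsection{Approximation Hardness for Width Three and Connectivity}

The randomized exponential time hypothesis says that 3-SAT has no bounded-error algorithm with running time $2^{o(n)}$. In \emph{$s$-$t$ connectivity testing}, the variables are the $n$ edges of an undirected graph. The function is $1$ when the edges with value $1$ connect $s$ to $t$.

\begin{theorem}\label{thm:eth}
Assume the randomized exponential time hypothesis. For some constant $c$, none of the following unit-cost problems has an $n^{1/(\log\log n)^c}$-approximation:
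\begin{enumerate}
\item[(a)] monotone DNF formulas of width three with $m\le n$;
\item[(b)] monotone DNF formulas with $m\le n$ and all $p_i=1/2$;
\item[(c)] $s$-$t$ connectivity testing with all $p_i=1/2$.
\end{enumerate}
\end{theorem}

Call a graph \emph{$(r,g)$-sparse} if every set of $r$ vertices spans at most $\binom r2/g$ edges. By averaging, any set of at most $a$ vertices then spans at most $a^2/(2g)$ edges, for every $a\ge r$. We reduce from the following problem.

\begin{theorem}[\cite{Man17}]\label{thm:dks}
There is a constant $c_0$ for which the exponential time hypothesis implies the following. Given a graph $H$ on $h$ vertices and an integer $r\le h$, no polynomial-time algorithm distinguishes whether $H$ has an $r$-clique or is $(r,g)$-sparse, where $g=h^{1/(\log\log h)^{c_0}}$.
\end{theorem}

This theorem is proved by a deterministic reduction from 3-SAT, so the randomized hypothesis excludes randomized algorithms. We may assume that $h$ is large and $r\ge2$. We may also assume that $r\ge\sqrt g$, since otherwise an $(r,g)$-sparse graph has no edges.

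\paragraph{The instance.}
Let $L=\lceil6\ln h\rceil$, $\beta=g^{1/5}$ and $B=\lfloor\beta r^2\rfloor$. Choose powers of $1/2$ with
\[
p_{\rm out}\in[L/r,\ 2L/r),\qquad p_{\rm mid}\in[2L/r^2,\ 4L/r^2).
\]
As $g$ grows faster than every power of $L$, both are less than $1$. Build a graph as follows.
\begin{itemize}
\item Each vertex $u$ of $H$ gets a \emph{left block} and a \emph{right block}, of $r$ vertices each.
\item Join $s$ to every left vertex and $t$ to every right vertex. These \emph{outer} edges have probability $p_{\rm out}$.
\item For each ordered pair $(u,v)$ of adjacent vertices of $H$, join the left block of $u$ completely to the right block of $v$. These \emph{middle} edges have probability $p_{\rm mid}$.
\item Add $B+1$ \emph{spare} $s$-$t$ paths with new internal vertices. Each consists of an outer, a middle and an outer edge.
\end{itemize}
The number of edges satisfies $h\le n\le2h^4$. Let $f$ be the formula whose terms are the $s$-$t$ paths of length three. It has one term per middle edge. Let $f^+$ be the $s$-$t$ connectivity function. The next two lemmas hold for both $f$ and $f^+$. Call an edge \emph{present} if its variable is $1$.

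\begin{lemma}\label{lem:yes}
If $H$ has an $r$-clique, then $\opt\le4r^2$.
\end{lemma}
\begin{proof}
Test the $2r^2$ outer edges at the blocks of the clique. Except with probability $2re^{-L}$, each of these blocks has a vertex whose outer edge is present. Select one such vertex per block, and test the $r(r-1)$ middle edges between selected vertices. Except with probability $e^{-L}$, one of them is present and completes a path of length three. If this plan fails, test everything. The expected cost is at most $3r^2+(2r+1)h^{-6}\cdot2h^4\le4r^2$.
\end{proof}

\begin{lemma}\label{lem:no}
If $H$ is $(r,g)$-sparse, then $\opt\ge\beta r^2/2$.
\end{lemma}
\begin{proof}
Consider the first $B$ tests of any policy. They leave a spare path untouched, so they cannot prove that the function is $0$. It suffices to show that they reveal a present $s$-$t$ path with probability at most $1/2$.

We maintain two growing sets of vertices other than $s$ and $t$. The set $A$ contains the vertices whose outer edge was found present. The set $W$ contains the endpoints of the middle edges found present. Call a test \emph{risky} if, just before it is made,
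\begin{itemize}
\item it is the outer edge of a vertex in $W$, or
\item it is a middle edge with both endpoints in $A\cup W$.
\end{itemize}

\emph{Finding a path requires a positive risky test.}
Suppose that no risky test is positive. Consider the components formed by the middle edges found present. A vertex joins $A$ only while it is isolated. Each new middle edge has an endpoint that was isolated and outside $A$. By induction, every component has at most one vertex of $A$. A revealed $s$-$t$ path would put two vertices of $A$ in one component.

\emph{The sets stay small.}
Put $a=20\beta Lr$ and $w=80\beta L$. Call a test \emph{regular} if, just before it, $|A|\le a$, $|W|\le w$, and each block has at most $12L$ vertices of $A$. After $B$ tests,
\[
\E|A|\le Bp_{\rm out}\le a/10,\qquad \E|W|\le2Bp_{\rm mid}\le w/10 .
\]
The number of present outer edges at a block is binomial with mean less than $2L$. By the Chernoff bound, it exceeds $12L$ with probability at most $2^{-12L}$. So all tests are regular with probability at least $4/5-2h\cdot2^{-12L}=4/5-o(1)$.

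\emph{Few regular tests are risky.}
Fix a run, and take $A$ and $W$ just before its last regular test. At most $w$ regular outer tests are risky. Every regular risky middle test has both endpoints in $A\cup W$. At most $w(a+w)$ such edges touch $W$, and at most $a$ spare middle edges lie inside $A$. The blocks that meet $A$ come from at most $a$ vertices of $H$, which form at most $a^2/g$ ordered adjacent pairs. Each pair accounts for at most $(12L)^2$ middle edges inside $A$.

Whether a test is regular and risky is known before its outcome. The probability that some such test is positive is therefore at most
\[
p_{\rm out}\,w+p_{\rm mid}\Big(w(a+w)+a+\frac{144L^2a^2}{g}\Big)
=O\Big(\frac{\beta^2L^3}{r}+\frac{\beta^2L^5}{g}\Big)=O\big(L^5g^{-1/10}\big)=o(1).
\]
Altogether, a path is revealed with probability at most $1/5+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Lemmas~\ref{lem:yes} and \ref{lem:no} give a gap of $\beta/8$ for (a). Applying Lemma~\ref{lem:fair} to $f$ and to $f^+$ gives a gap of $\beta/16$ for (b) and (c). For $f^+$, the conversion just subdivides each edge into a path. In all cases $h\le n\le h^5$. With $c=c_0+1$, we have $2n^{1/(\log\log n)^c}\le\beta/16$ for large $h$. Such an approximation would thus contradict Theorem~\ref{thm:dks}.
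\end{proof}

\subsection{Near-Linear Hardness for Constant Width}

We use the following consequence of the hypergraph dense-versus-random conjecture of Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM17}, taken against randomized algorithms. Lower bounds for low-degree tests support it~\cite{DMW23}.

\begin{conjecture}\label{conj:dvr}
Fix integers $b\ge3$ and $2<\tau<\sigma<k$, and let $r=\lceil h^{1/b}\rceil$. No randomized polynomial-time algorithm distinguishes the following $k$-uniform hypergraphs on $h$ vertices with error probability $o(1)$.
\begin{itemize}
\item Random: each $k$-set is a hyperedge independently with probability $h^{\sigma-k}$.
\item Dense: an arbitrary hypergraph in which some $r$ vertices span at least $r^\tau/k$ hyperedges.
\end{itemize}
\end{conjecture}

\begin{theorem}\label{thm:dvr}
Assume Conjecture~\ref{conj:dvr}. For each $\epsilon\in(0,1)$ there is a constant $k$ such that monotone DNF formulas of width $k$, with unit costs and a common probability $p\le1/2$, have no $\max\{n,p^{-k}\}^{1-\epsilon}$-approximation. There is also no $n^{1-\epsilon}$-approximation for formulas with $m=n^{O_\epsilon(1)}$, unit costs and all $p_i=1/2$.
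\end{theorem}

\paragraph{The instance.}
Set
\[
b=\lceil5/\epsilon\rceil,\qquad\tau=3b,\qquad\sigma=3b+1,\qquad j=b(3b+3),\qquad k=bj .
\]
Let $p$ be the largest power of $1/2$ with $p^{k-j}\le1/h$. Put $M=\lceil3\ln h/p\rceil$ and $B=\lfloor h^{1-1/b}\rfloor$. Give each vertex of the hypergraph a block of $M$ variables. For each hyperedge, create one term by choosing a uniformly random variable from the block of each of its vertices. All these choices are independent. Finally, add $B+1$ disjoint spare terms of size $k$ on new variables.

We have $k/(k-j)=b/(b-1)$ and $k-j>b$. So, for large $h$,
\begin{equation}\label{eq:sizes}
M=o(h^{1/b}),\qquad M^k\le h^2,\qquad n\le2hM\le h^{1+1/b},\qquad p^{-k}\le h^{1+2/b}.
\end{equation}

\begin{lemma}\label{lem:dense}
In the dense case, $\opt\le(r+2)M$ with probability $1-o(1)$ over the construction.
\end{lemma}
\begin{proof}
Test the blocks of the $r$ dense vertices. Except with probability $re^{-pM}\le h^{-2}$, each of them contains a $1$. Fix such an outcome. The $r$ vertices span at least $h^3/k$ hyperedges. Over the construction, their terms are satisfied independently, each with probability at least $M^{-k}\ge h^{-2}$.

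The overall probability of finding no satisfied term is thus at most $h^{-2}+e^{-h/k}\le2h^{-2}$. By Markov's inequality, this probability is at most $1/h$ for all but a $2/h$ fraction of the constructions. Testing everything upon failure then adds at most $n/h\le2M$ to the expected cost.
\end{proof}

\begin{lemma}\label{lem:random}
In the random case, $\opt\ge B/2$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Fix a set $U$ of $B$ vertices. The expected number of hyperedges with at least $j$ vertices in $U$ is at most $B^jh^{k-j}h^{\sigma-k}\le h^{\sigma-j/b}=h^{-2}$. By independence, there are $B$ or more of them with probability at most $h^{-2B}$. There are at most $h^B$ choices of $U$. So with probability $1-o(1)$, every $U$ has fewer than $B$ such hyperedges. Fix a hypergraph with this property, and any formula constructed from it.

Consider the first $B$ tests of a policy. A spare term is untouched, so they cannot prove that $f=0$. Call a term \emph{ripe} once $j$ of its variables have been tested. The tests meet at most $B$ blocks and at most $B$ spare terms. Hence at most $2B$ terms become ripe. When a term becomes ripe, it has $k-j$ untested variables, so it is satisfied with conditional probability at most $p^{k-j}\le1/h$. The policy therefore finishes within $B$ tests with probability at most $2B/h=o(1)$.
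\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dvr}]
By Lemmas~\ref{lem:dense} and \ref{lem:random}, the two cases differ by a factor of at least $B/(2(r+2)M)=\omega(h^{1-3/b})$. On the other hand, \eqref{eq:sizes} gives
\[
\max\{n,p^{-k}\}^{1-\epsilon}\le h^{(1+2/b)(1-5/b)}\le h^{1-3/b}.
\]
An approximation with this ratio would thus refute Conjecture~\ref{conj:dvr}. For fair bits, apply Lemma~\ref{lem:fair}. It loses a factor $2$ in the gap, keeps the number of terms, and leaves at most $h^{1+2/b}$ variables.
\end{proof}

\begin{thebibliography}{HKLW22}\small
\bibitem[AHKU17]{AHKU17} S.~R. Allen, L.~Hellerstein, D.~Kletenik and T.~\"Unl\"uyurt. Evaluation of monotone DNF formulas. \emph{Algorithmica}, 2017. arXiv:1310.3673.
\bibitem[BE81]{BE81} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 1981.
\bibitem[BLT21]{BLT21} G.~Blanc, J.~Lange and L.-Y. Tan. Query strategies for priced information, revisited. \emph{SODA}, 2021.
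\bibitem[BU00]{BU00} E.~Boros and T.~\"Unl\"uyurt. Sequential testing of series-parallel systems of small depth. In \emph{Computing Tools for Modeling, Optimization and Simulation}, 2000.
\bibitem[But72]{But72} R.~Butterworth. Some reliability fault-testing models. \emph{Operations Research}, 1972.
\bibitem[CDM17]{CDM17} E.~Chlamt\'a\v{c}, M.~Dinitz and Y.~Makarychev. Minimizing the union: tight approximations for small set bipartite vertex expansion. \emph{SODA}, 2017.
\bibitem[CFGH19]{CFGH19} D.~Conlon, J.~Fox, A.~Grinshpun and X.~He. Online Ramsey numbers and the subgraph query problem. In \emph{Building Bridges II}, 2019.
\bibitem[CL05]{CL05} F.~Cicalese and E.~S. Laber. A new strategy for querying priced information. \emph{STOC}, 2005.
\bibitem[DHK16]{DHK16} A.~Deshpande, L.~Hellerstein and D.~Kletenik. Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. \emph{ACM Trans. Algorithms}, 2016.
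\bibitem[DMW23]{DMW23} A.~Dhawan, C.~Mao and A.~S. Wein. Detection of dense subhypergraphs by low-degree polynomials. arXiv preprint, 2023.
\bibitem[FFX+17]{Fu17} L.~Fu, X.~Fu, Z.~Xu, Q.~Peng, X.~Wang and S.~Lu. Determining source--destination connectivity in uncertain networks: modeling and solutions. \emph{IEEE/ACM Trans. Networking}, 2017.
\bibitem[FLT04]{FLT04} U.~Feige, L.~Lov\'asz and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 2004.
\bibitem[GLN+23]{Guo23} M.~Guo, J.~Li, A.~Neumann, F.~Neumann and H.~Nguyen. Limited query graph connectivity test. arXiv:2302.13036, 2023.
\bibitem[GMS26]{GMS26} R.~Ghuge, J.~Moondra and M.~Singh. Stochastic function certification with correlations. arXiv:2604.02611, 2026.
\bibitem[HKLW22]{HKLW22} L.~Hellerstein, D.~Kletenik, N.~Liu and R.~T. Witter. Adaptivity gaps for the stochastic Boolean function evaluation problem. arXiv:2208.03810, 2022.
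\bibitem[HNT25]{HNT25} B.~Harris, V.~Nagarajan and R.~Tan. Sequential testing with subadditive costs. arXiv:2501.18010, 2025.
\bibitem[HPS26]{HPS26} L.~Hellerstein, B.~M. Plank and K.~Schewior. Approximating matroid basis testing for partition matroids using budget-in-expectation. arXiv:2601.06723, 2026.
\bibitem[KKM05]{KKM05} H.~Kaplan, E.~Kushilevitz and Y.~Mansour. Learning with attribute costs. \emph{STOC}, 2005.
\bibitem[KWW16]{KWW16} R.~Kleinberg, B.~Waggoner and E.~G. Weyl. Descending price optimally coordinates search. \emph{EC}, 2016.
\bibitem[Man17]{Man17} P.~Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. \emph{STOC}, 2017.
\bibitem[MMW17]{MMW17} J.~McClintock, J.~Mestre and A.~Wirth. Precedence-constrained min sum set cover. \emph{ISAAC}, 2017.
\bibitem[OSSS05]{OSSS05} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. \emph{FOCS}, 2005.
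\bibitem[PPZ97]{PPZ97} R.~Paturi, P.~Pudl\'ak and F.~Zane. Satisfiability coding lemma. \emph{FOCS}, 1997.
\bibitem[TH26]{TH26} A.~Tinguely and G.~W. van der Heijden. Approximation and hardness for the data validation problem. arXiv:2611.06773, 2026.
\bibitem[Unl25]{Unl25} T.~\"Unl\"uyurt. Sequential testing problem: a follow-up review. arXiv:2511.15742, 2025.
\bibitem[ZLR26]{ZLR26} X.~Zong, T.~Lehtonen and J.~Rintanen. Cost-optimal decision diagrams for stochastic Boolean function evaluation. arXiv:2606.24672, 2026.
\end{thebibliography}

\appendix
\section{Proof of the Influence Bound}\label{app:influence}

We first prove an analogue, for product distributions, of the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ97}.

\begin{lemma}\label{lem:coding}
Let $w>0$, and let $g$ be a monotone DNF formula in which every term $T$ has $\sum_{i\in T}q_i\le w$. Then $I(g)\le(w+1)\,\phi_g\ln(1/\phi_g)$, where $\phi_g=\Pr[g=0]$.
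\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $X$, and let $x^S$ denote $x$ with the variables of $S$ set to $1$. For $g(x)=0$, put $Z(x)=\{i:g(x^{\{i\}})=1\}$. By the definition of influence,
\[
I(g)=\sum_{x:g(x)=0}\mu(x)\sum_{i\in Z(x)}p_i .
\]

Consider the following random process, started at a point drawn from $\mu$. While some term is satisfied, take the first such term $T$. Choose each $i\in T$ with probability $q_i/w$ and set the chosen variable to $0$; with the remaining probability, abort. When no term is satisfied, output the current point.

Fix $x$ with $g(x)=0$ and a set $S\subseteq Z(x)$. We claim that from $x^S$, the process outputs $x$ with probability at least $\prod_{i\in S}q_i/w$. This is clear when $S$ is empty. Otherwise $g(x^S)=1$ by monotonicity, and the first satisfied term contains some $i\in S$ because $g(x)=0$. With probability $q_i/w$ the process moves to $x^{S\setminus\{i\}}$, and the claim follows by induction.

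Now $\mu(x^S)=\mu(x)\prod_{i\in S}p_i/q_i$. Summing over $S$ and then over the outputs $x$ gives
\[
\sum_{x:g(x)=0}\mu(x)\prod_{i\in Z(x)}\Big(1+\frac{p_i}{w}\Big)\le1 .
\]
We have $\ln(1+p_i/w)\ge p_i/(w+1)$. Jensen's inequality, for $\mu$ conditioned on $g=0$, then gives $\phi_g\exp\big(I(g)/((w+1)\phi_g)\big)\le1$. This is the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Let $w=\ln(16mn/\delta)$. Obtain $g$ from $f_\psi$ by deleting the residual terms with $\sum_{i\in T}q_i>w$. Each deleted term is satisfied with probability at most $e^{-w}$. Since $\phi\ge V\ge\delta/16$, it follows that $\phi\le\phi_g\le2\phi$.

If $i$ is pivotal for $f_\psi$ but not for $g$, then setting $x_i=1$ satisfies a deleted term that contains $i$. Hence $I(f_\psi)\le I(g)+mne^{-w}\le I(g)+V$. Lemma~\ref{lem:coding} gives $I(g)\le2(w+1)\phi\ln(1/\phi)$. Finally, the inequality $\phi\ln(1/\phi)\le1-\phi$ implies
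\[
\phi\ln(1/\phi)\le V\big(1+\ln(1/\phi)\big)\le V\big(1+\ln(16/\delta)\big).
\]
Combining these three bounds gives $I(f_\psi)\le KV$.
\end{proof}

\end{document}
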